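\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\ff{{\bf f}}
\def\gg{{\bf g}}
\def\fd{{\mathcal D}}
\def\fp{\mathfrak{D}}
\def\fz{\mathfrak{Z}}
\def\rk{\operatorname{rank}}

\begin{document}

\begin{frontmatter}

\title{The kernel of the Leibniz map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero and let $A=k[f_1,\ldots,f_m]$ be a subalgebra of
$k[x_1,\ldots,x_n]$. A theorem of Bermejo, Gimenez and Simis identifies the kernel of the Leibniz map,
from $\Omega_{A/k}$ to the transposed Jacobian module of $f_1,\ldots,f_m$, with the torsion of
$\Omega_{A/k}$ and with the module of differential syzygies defined over $A$, taken modulo the relations
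of $\Omega_{A/k}$. We prove this theorem by differentiating one polynomial equation of least degree for
each generator. The argument needs only the chain rule, linear algebra and a count of monomials.
It uses no dimension theory, transcendence bases or extension of derivations. Jacobi's criterion and the
rank of $\Omega_{A/k}$, which are inputs to the original proof, become consequences.
\end{abstract}

\begin{keyword}
K\"ahler differentials\sep Leibniz map\sep torsion\sep Jacobian module\sep polarizability

\MSC 13N05\sep 13D02\sep 13C12
\end{keyword}

\end{frontmatter}

\section*{Introduction}

Fix a field $k$ of characteristic zero and polynomials $\ff=\{f_1,\ldots,f_m\}$ in
$R=k[x_1,\ldots,x_n]$. An element of $A=k[\ff]$ can be differentiated in two ways: abstractly, with values
in the module $\Omega_{A/k}$ of K\"ahler differentials, or as a polynomial in the $x_i$, with values in the
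transposed Jacobian module $\fd(\ff)=\sum_j R\,df_j$. The {\em Leibniz map}
$\lambda:\Omega_{A/k}\to\fd(\ff)$ carries the first differential to the second. The main theorem of
Bermejo, Gimenez and Simis \cite[Theorem 2.1]{BGS2} says that what is lost in the passage is exactly the
torsion, and describes it through the syzygies of $df_1,\ldots,df_m$. Our purpose is to give a simpler proof.

Two routes to the theorem are available in the literature.
\begin{enumerate}
\item[(i)] (Ranks) The proof in \cite{BGS2} compares the formulas
$\rk\Omega_{A/k}=\dim A$ and $\rk\fd(\ff)=\dim A$. The second is Jacobi's criterion for algebraic
independence; see \cite[Proposition 2.2]{BGS1}. That proof also describes the torsion as a saturation by the
Jacobian ideal. This last step can be omitted, but both rank formulas remain to be proved.

\item[(ii)] (Fields) Let $K\subset L$ be the fraction fields of $A\subset R$. By localization,
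$\Omega_{A/k}$ modulo torsion embeds in $\Omega_{K/k}$, and $\Omega_{K/k}\to\Omega_{L/k}$ is injective
because $L/K$ is separable \cite[Theorem 26.6]{Mat}. This is the usual reason why dominant maps act
injectively on differential forms, as in \cite[Lemma 2.9]{HJ}. It is quick to quote, but the quoted injectivity is
the theorem itself, stated for the fraction fields. To prove it one chooses a transcendence basis of $L/K$,
extends derivations across the transcendental part and then across the algebraic part, and dualizes.
\end{enumerate}

The proof given here has one main step. Choose a maximal subset of $\ff$ with linearly independent
differentials, and add variables until there are $n$ polynomials with independent differentials. Any other
$f_j$ satisfies an equation with these $n$ polynomials. If the equation has least degree, differentiating it
in $R$ shows that the added variables do not occur in it. So it is an equation in $A$, and may be
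differentiated in $\Omega_{A/k}$ as well. The theorem follows.

The ingredients are classical. The algebraic dependence of $n+1$ polynomials in $n$ variables was treated by
Perron \cite{Per}, and its proof by counting is well known. Taking some of the given functions and some of the
variables as new coordinates is the idea behind the functional dependence theorem of calculus. The closest
algebraic arguments that we know are the elementary proofs of Jacobi's criterion in \cite[\S 3.10]{Hum} and
\cite[Theorem 6]{BMS}, from which we borrow the differentiation of an equation of least degree. Those proofs
start from a transcendence basis and write an equation for each {\em variable} $x_i$. Such equations need not lie
in $A$, so that $\Omega_{A/k}$ requires a separate argument. We start instead from a linear basis of
differentials and write an equation for each {\em generator} $f_j$, and then the same equation serves for both
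modules. This arrangement is all that we claim as a contribution.

The paper is laid out as follows. Section~1 fixes the notation and proves the only lemma needed. Section~2
contains the proof of the theorem, from which we then read off the rank formulas in (i) and a test for
polarizability. Section~3 follows the proof through three examples. None of the works mentioned above is used
in the proof of the theorem.

\section{Preliminaries}

The polynomials $f_1,\ldots,f_m$ are arbitrary; they need not be homogeneous. Put $L=k(x_1,\ldots,x_n)$.
For $g\in R$, the differential $dg=\sum_i(\partial g/\partial x_i)\,dx_i$ is regarded as a vector in the
$n$-dimensional $L$-vector space $V=\bigoplus_{i=1}^n L\,dx_i$. Thus
$$\fd(\ff)=\sum_{j=1}^m R\,df_j\subset V.$$

We write $d_A:A\to\Omega_{A/k}$ for the universal $k$-derivation and $\tau_A(\Omega_{A/k})$ for the torsion
submodule of $\Omega_{A/k}$. By the chain rule, the elements $d_Af_j$ generate $\Omega_{A/k}$, so there is a
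surjection from a free module
$$\pi:\bigoplus_{j=1}^m A\,dT_j\longrightarrow\Omega_{A/k},\qquad dT_j\mapsto d_Af_j.$$
Following \cite{BGS2}, the module of {\em differential syzygies} of $\ff$ and its contraction to $A$ are
$$\fz=\Big\{\sum_j b_j\,dT_j\in\bigoplus_{j=1}^m R\,dT_j \ \Big|\ \sum_j b_j\,df_j=0\Big\},
\qquad \fz^c=\fz\cap\bigoplus_{j=1}^m A\,dT_j.$$

By an {\em equation} of a list $\gg=(g_0,\ldots,g_s)$ of elements of $R$ we mean a nonzero polynomial
$F\in k[Y_0,\ldots,Y_s]$ with $F(\gg)=0$. An equation is never constant.

\begin{Lemma}\label{equation}
Let $\gg=(g_0,\ldots,g_s)$ be a list of elements of $R$.
\begin{enumerate}
\item[{\rm (a)}] If $s=n$, then $\gg$ has an equation.
\item[{\rm (b)}] If $F$ is an equation of $\gg$ of least total degree and $Y_i$ occurs in $F$, then
$(\partial F/\partial Y_i)(\gg)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take an integer $e\geq1$ bounding the degree of every nonzero $g_i$, and put $C=(n+1)e$. The $N^{n+1}$
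products $g_0^{a_0}\cdots g_n^{a_n}$ with $0\leq a_i<N$ lie in the span of the monomials of degree less
than $CN$. There are at most $(CN)^n$ such monomials. For $N>C^n$ the products are therefore linearly
dependent over $k$.

(b) In characteristic zero, $\partial F/\partial Y_i$ is a nonzero polynomial. It has smaller degree than
$F$, so it is not an equation of $\gg$.
\end{proof}

\section{The Leibniz map}

The restriction of $d$ to $A$ is a $k$-derivation, with values in $\fd(\ff)$ by the chain rule. It
therefore defines an $A$-linear map
$$\lambda:\Omega_{A/k}\longrightarrow\fd(\ff),\qquad \lambda(d_Aa)=da.$$

\begin{Theorem}[{\cite[Theorem 2.1]{BGS2}}]\label{Leibniz}
The map $\lambda$ satisfies
$$\pi^{-1}(\ker\lambda)=\pi^{-1}(\tau_A(\Omega_{A/k}))=\fz^c.$$
\end{Theorem}

\begin{proof}
Since $\lambda\pi(\sum_j a_j\,dT_j)=\sum_j a_j\,df_j$, we have $\pi^{-1}(\ker\lambda)=\fz^c$.
Since $V$ is torsionfree, $\lambda$ kills the torsion. It remains to show that $\ker\lambda$ is torsion.

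Renumber the generators and the variables so that $df_1,\ldots,df_r$ is a basis of $\sum_j L\,df_j$ and
$df_1,\ldots,df_r,dx_{r+1},\ldots,dx_n$ is a basis of $V$. Then $\lambda$ is injective on
$$E=A\,d_Af_1+\cdots+A\,d_Af_r.$$

Fix $j>r$. By Lemma~\ref{equation}(a), the list $\gg=(f_j,f_1,\ldots,f_r,x_{r+1},\ldots,x_n)$ has an
equation $F\in k[Y_0,\ldots,Y_n]$. Take one of least degree and put $u_i=(\partial F/\partial Y_i)(\gg)$.
Applying $d$ to $F(\gg)=0$ gives
\begin{equation}\label{inR}
u_0\,df_j+\sum_{i=1}^r u_i\,df_i+\sum_{i=r+1}^n u_i\,dx_i=0.
\end{equation}
As $df_j$ lies in the span of $df_1,\ldots,df_r$, this forces $u_i=0$ for $i>r$. By
Lemma~\ref{equation}(b), $F$ involves only $Y_0,\ldots,Y_r$. Moreover $u_0\neq0$, for otherwise
(\ref{inR}) would make every $u_i$ vanish, and $F$ would be constant by Lemma~\ref{equation}(b).

Hence $F(f_j,f_1,\ldots,f_r)=0$ is an identity in $A$, and all $u_i$ belong to $A$. Applying $d_A$ to it gives
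\begin{equation}\label{inA}
u_0\,d_Af_j=-\sum_{i=1}^r u_i\,d_Af_i\in E.
\end{equation}
Let $c\in A\setminus\{0\}$ be the product of the elements $u_0$ obtained for $j=r+1,\ldots,m$, with $c=1$
if $r=m$. Then $c\,\Omega_{A/k}\subset E$, and so $c\cdot\ker\lambda\subset E\cap\ker\lambda=0$.
\end{proof}

For the rest of the paper $r$, $E$ and $c$ are as in this proof. Note that the proof gives the more precise
statement $\tau_A(\Omega_{A/k})=0:_{\Omega_{A/k}}c$. It also yields the two rank formulas on which
\cite{BGS2} relies.

\begin{Corollary}\label{ranks}
The polynomials $f_1,\ldots,f_r$ form a transcendence basis of the fraction field of $A$ over $k$, and
$$\rk_A\Omega_{A/k}=\rk_R\fd(\ff)=\operatorname{trdeg}_kA=r.$$
\end{Corollary}

\begin{proof}
The module $\fd(\ff)$ has rank $r$ by the choice of $r$. So does $\Omega_{A/k}$, because $E$ is free of
rank $r$ and $c\,\Omega_{A/k}\subset E$.

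If $f_1,\ldots,f_r$ had an equation, differentiating one of least degree would give a nontrivial linear
relation among $df_1,\ldots,df_r$, by Lemma~\ref{equation}(b). So they are algebraically independent.
For $j>r$, the element $f_j$ is a root of $F(Y_0,f_1,\ldots,f_r)$. This polynomial in $Y_0$ is nonzero,
since its derivative at $f_j$ is $u_0$. Thus $f_j$ is algebraic over $k(f_1,\ldots,f_r)$.
\end{proof}

Let $\fp$ be the $R$-submodule of $R^m=\bigoplus_jR\,dT_j$ generated by $\ker\pi$. This is the module of
{\em polar syzygies} of \cite{BGS1,BGS2}. It is contained in $\fz$ because $\ker\pi\subset\fz^c$, and $\ff$ is
called {\em polarizable} when $\fp=\fz$.

\begin{Corollary}\label{polar}
We have $\fz=\fp:_{R^m}c$. In particular, $\ff$ is polarizable if and only if $c$ is a nonzerodivisor on
$R^m/\fp$.
\end{Corollary}

\begin{proof}
Since $c\,\Omega_{A/k}\subset E$, each $c\,dT_j$ is congruent modulo $\ker\pi$ to a combination of
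$dT_1,\ldots,dT_r$. Given $z\in\fz$, we can therefore write $cz=p+\sum_{i=1}^r b_i\,dT_i$ with $p\in\fp$ and
$b_i\in R$. Both $cz$ and $p$ lie in $\fz$, so $\sum_{i=1}^r b_i\,df_i=0$. Hence all $b_i$ vanish and
$cz\in\fp$. Conversely, if $cz\in\fp\subset\fz$, then $z\in\fz$ because $V$ is torsionfree.
\end{proof}

\begin{Remark}
The $m-r$ equations used in the proof of Theorem~\ref{Leibniz} are relations of $\ff$. Their Jacobian matrix
with respect to $T_{r+1},\ldots,T_m$ is diagonal, and its determinant takes the value $c$ at $\ff$.
So $c$ lies in the Jacobian ideal of $A$, and Corollary~\ref{polar} is the one-element form of the test in
\cite[Corollary 1.4]{BGS2}.
\end{Remark}

\section{Illustrative examples}

The first example shows an added variable dropping out of the equation, the second shows $c$ killing a
nonzero torsion element, and the third shows where the characteristic matters.

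\begin{Example}
Let $\ff=\{x_1x_3,\,x_1x_4,\,x_2x_3,\,x_2x_4\}\subset k[x_1,\ldots,x_4]$. Here $r=3$, and
$df_1,df_2,df_3,dx_4$ is a basis of $V$. An equation of least degree of $(f_4,f_1,f_2,f_3,x_4)$ is
$Y_0Y_1-Y_2Y_3$. It does not involve $Y_4$, and it gives $c=f_1$. The relations of $\ff$ are generated by
$T_1T_4-T_2T_3$, so $\fp$ is generated by
$$f_4\,dT_1-f_3\,dT_2-f_2\,dT_3+f_1\,dT_4.$$
The coefficients have no common factor in $R$. Hence $R^4/\fp$ is torsionfree, and $\ff$ is polarizable by
Corollary~\ref{polar}.
\end{Example}

\begin{Example}
Let $\ff=\{x^2,x^3\}\subset k[x]$. Then $r=1$, the equation of $(f_2,f_1)$ is $Y_0^2-Y_1^3$, and $c=2f_2$.
Identity (\ref{inA}) reads $2f_2\,d_Af_2=3f_1^2\,d_Af_1$. The element
$$\omega=3f_2\,d_Af_1-2f_1\,d_Af_2$$
lies in $\ker\lambda$, and indeed $c\,\omega=6(f_2^2-f_1^3)\,d_Af_1=0$. On the other hand $\omega\neq0$:
giving $dT_1,dT_2$ the degrees $2,3$, the element $\omega$ has degree $5$, while $\ker\pi$ is generated in
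degree $6$.
\end{Example}

\begin{Example}
The hypothesis on $k$ enters only through Lemma~\ref{equation}(b), and it cannot be dropped. In
characteristic $p>0$, take $A=k[x^p]\subset k[x]$. Then $\Omega_{A/k}$ is free of rank one, while
$\lambda=0$. The equation of least degree of $(x^p,x)$ is $Y_0-Y_1^p$, in which $Y_1$ occurs although the
corresponding partial derivative is zero.
\end{Example}

\end{document}
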